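\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\Zh{\widehat{\mathbb{Z}}}
\newcommand\cL{\mathcal{L}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\title[Galois symmetry and the splitting principle]{Galois symmetry on manifold structures of varieties via the splitting principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hu's theorem that $\Gal(\Qb/\QQ)$ acts through its abelianization on the algebraic elements of the profinite normal structure set of a smooth, complete, simply-connected variety, and that this action extends canonically to the whole set. The splitting principle reduces the problem to line bundles, where Galois conjugation is determined by its degree on one fiber. The argument is the same at every prime and does not use the Adams conjecture.
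\end{abstract}

\maketitle

\section{Introduction}

Applying an automorphism $\sigma$ of $\Qb$ to the equations of a variety $Y$ gives a variety $Y^\sigma$ and an isomorphism of schemes $\sigma_Y:Y^\sigma\to Y$. This map need not respect the classical topology, but it induces an equivalence of profinite homotopy types (\cite{AM}). If $Y$ is smooth, complete and simply-connected, surgery theory compares the two manifolds by a normal invariant
\[
\eta(\sigma_Y)\in \mathbf S(Y)^\wedge_N=[Y,(G/TOP)^\wedge].
\]
Hu \cite{Hu} calls this set the \textbf{profinite normal structure set}. Its elements that come from algebraic maps are the \textbf{algebraic elements}, and conjugation permutes them. We reprove the following result (see Theorem \ref{main} for the precise form).

\begin{theorem}[Hu]\label{intro}
Let $Y$ be a smooth, complete, simply-connected variety over $\Qb$ with $\dim Y\geq 3$. Then $\Gal(\Qb/\QQ)$ acts on the algebraic elements of $\mathbf S(Y)^\wedge_N$ through its abelianization $\Zh^\times$, and this action of $\Zh^\times$ has a canonical extension to all of $\mathbf S(Y)^\wedge_N$.
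\end{theorem}

The theorem addresses a problem of Sullivan, which we paraphrase.

\begin{question}[{\cite[p.~271]{MIT}}]
How does $\Gal(\Qb/\QQ)$ move the manifold structures that smooth varieties place on a given profinite homotopy type?
\end{question}

The proof in \cite{Hu} maps the variety to a Grassmannian and uses the map $BU^\wedge\to(G/U)^\wedge$ that comes from Sullivan's proof of the Adams conjecture (\cite{Gen}). It then compares two actions separately on $KO$-orientations, on $2$-adic $L$-classes and on Kervaire classes. The last comparison requires an additivity theorem for that map (\cite[Lemma 2.5]{Hu}; compare \cite{Fr26}). The extension to positive characteristic by Hu and Zhang \cite{HZ} also rests on the proofs of the Adams conjecture and treats the prime $2$ separately.

Our observation is that the functor $[-,(G/TOP)^\wedge]$ obeys the splitting principle, so the whole normal invariant can be computed on line bundles. A completed circle is an Eilenberg--MacLane space. Hence conjugation of a line bundle is determined by its effect on the Thom class, which is given by the cyclotomic character $\omega$. This yields
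\[
\eta(\sigma_Y)=\theta_{\omega(\sigma)}(TY)
\]
for a characteristic class $\theta_a$ built from the power maps of the circle. The extended action is $z\mapsto\psi^az+\theta_a(TY)$. We need neither the Galois action on Grassmannians, nor the Adams conjecture and its additive refinement, nor the local descriptions of $BSTOP$. The inputs are the \'etale comparison theorem, Atiyah duality, and the classical description of the $H$-space $G/TOP$.

Several ideas are borrowed. Quillen \cite{Qu} and Sullivan \cite{Gen} introduced Frobenius and Galois maps of sphere bundles. Power maps of line bundles were used by Adams \cite{Ad}, and $\theta_a$ is an analogue of the cannibalistic class. Hu \cite[\S5]{Hu} uses line bundles to evaluate his Kervaire class after proving its additivity. We use deformation to the normal cone as in the purity theorem of Morel and Voevodsky \cite{MV}.

The proof occupies Sections \ref{S2}--\ref{S4}. Section \ref{S5}, which the proof does not use, identifies our action with Hu's and extends the theorem to non-algebraic equivalences between varieties.

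\section{Normal invariants and the abelianized Galois symmetry}\label{S2}

Since $(G/TOP)^\wedge=\prod_p(G/TOP)^\wedge_p$, we work at one prime $p$ at a time. Write $\widehat B$ for the Bousfield--Kan $p$-completion of $B$, and put
\[
N(B)=[B,(G/TOP)^\wedge_p].
\]
This is an abelian group under Whitney sum.

All base spaces will be connected and of finite type, and their fundamental groups will have no nontrivial finite quotient. We use this condition instead of simple connectivity because conjugation of varieties preserves it. Such a group is perfect, so $\widehat B$ is simply-connected and $B\to\widehat B$ is a mod $p$ homology equivalence (\cite[VII.3]{BK}). We may therefore identify maps from $B$ and from $\widehat B$ into completed classifying spaces. All spectra are $p$-completed.

For an oriented virtual bundle $\xi$, let $S^\xi$ be its fibration of sphere spectra. Let $h:S^\xi\to S^\zeta$ be a fiberwise equivalence covering an equivalence $f:\widehat A\to\widehat B$, and write $f_*=(f^{-1})^*$. Dividing $h$ by its degree on a fiber, which lies in $\ZZ_p^\times$, gives an oriented equivalence $\bar h$. This trivializes the image of $f_*\xi-\zeta:B\to BSTOP^\wedge_p$ in $BSG^\wedge_p$, and so defines a class $[h]\in N(B)$. By construction $[h]$ commutes with pullback, vanishes for oriented bundle isomorphisms, and satisfies
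\begin{equation}\label{rules}
[h\wedge h']=[h]+[h'],\qquad [h\circ h'']=[h]+f_*[h''].
\end{equation}
In particular the inverse dual $h^\vee:S^{-\xi}\to S^{-\zeta}$ has $[h^\vee]=-[h]$.

A closed oriented smooth manifold $Y$ has a Pontryagin--Thom class $\rho_Y:S^0\to Y^{-TY}$. By the uniqueness of the Spivak fibration (\cite{Sp}; see \cite{HZ} for the $p$-adic setting), an equivalence $f:\widehat X\to\widehat Y$ of two such manifolds is covered by an equivalence $b_f:S^{-TX}\to S^{-TY}$ carrying $\rho_X$ to $\rho_Y$, and $b_f$ is unique up to homotopy.

\begin{definition}
The \textbf{normal invariant} of $f$ is $\eta(f)=[b_f]\in N(Y)$. If $f$ is an equivalence of profinite completions, these classes for all $p$ form the element $\eta(f)\in\mathbf S(Y)^\wedge_N$ represented by $f$.
\end{definition}

Oriented diffeomorphisms have normal invariant zero, and \eqref{rules} gives
\begin{equation}\label{comp}
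\eta(f\circ g)=\eta(f)+f_*\eta(g).
\end{equation}

We quote Sullivan's description of $G/TOP$ together with its Whitney sum formulas. See \cite[Chapter 4]{MM} and \cite[p.~329]{KS}, and also \cite{RS,BMM} for $k$ and \cite[\S8]{MS} for $l$.

\begin{proposition}\label{GTOP}
For odd $p$ there is a natural isomorphism $\phi$ from $N(B)$ to the multiplicative group $1+\widetilde{KO}(B;\ZZ_p)$. For $p=2$ there is a natural bijection
\[
(l,k):N(B)\longrightarrow\prod_{i>0}H^{4i}(B;\ZZ_2)\times\prod_{i>0}H^{4i-2}(B;\ZZ/2),
\]
under which the sum of $(l,k)$ and $(l',k')$ is $(l+l'+8ll',\,k+k')$.
\end{proposition}

We draw two consequences. The first is that $\ZZ_p^\times$ acts on $N(B)$ by natural group automorphisms $\psi^a$. For odd $p$ these are the Adams operations, and for $p=2$ they multiply $H^{2j}$ by $a^j$. Let $\lambda$ be the universal line bundle on $\CC P^\infty$, and let $m_a$ be multiplication by $a$ on $P=\widehat{\CC P^\infty}=K(\ZZ_p,2)$. Then
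\begin{equation}\label{psi}
\psi^a=m_a^*\quad\text{on }N(\CC P^\infty),
\end{equation}
because both operations send $c_1(\lambda)$ to $ac_1(\lambda)$ in cohomology and $\lambda$ to $\lambda^a$ in $K$-theory. The second consequence is the splitting principle.

\begin{lemma}\label{split}
\begin{enumerate}
\item Restriction identifies $N(BU(n))$ with the symmetric elements of $N((\CC P^\infty)^n)$.
\item Let $E$ be a complex vector bundle on a finite complex $B$, and let $\pi:F\to B$ be the bundle of ordered decompositions of the fibers of $E$ into lines. Then $\pi^*:N(B)\to N(F)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $F$ is homotopy equivalent over $B$ to the flag bundle of $E$. So both statements hold for ordinary cohomology and for $p$-adic complex $K$-theory. For odd $p$ they hold for $KO(-;\ZZ_p)$, which is a natural summand of the latter. Now apply Proposition \ref{GTOP}.
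\end{proof}

The circle bundle of $\lambda$ has contractible total space, so its completion is the path fibration of $P$. The pointed map $m_a$ acts on this fibration, with degree $a$ on the fiber $K(\ZZ_p,1)$. Fiberwise suspension gives equivalences $u_a:S^\lambda\to S^\lambda$ covering $m_a$, with $u_{ab}\simeq u_a\circ u_b$.

\begin{definition}\label{theta}
For $a\in\ZZ_p^\times$, put $\theta_a(\lambda)=-[u_{a^{-1}}]$. By Lemma \ref{split}(1) this extends uniquely to a \textbf{characteristic class $\theta_a(E)\in N(B)$} of complex vector bundles such that $\theta_a(L_1\oplus\dots\oplus L_n)=\sum_i\theta_a(L_i)$ for line bundles $L_i$.
\end{definition}

We have $\theta_1=0$ and
\begin{equation}\label{cocycle}
\theta_{ab}(E)=\theta_a(E)+\psi^a\theta_b(E).
\end{equation}
Indeed, \eqref{rules} and \eqref{psi} give $[u_{a^{-1}}\circ u_{b^{-1}}]=[u_{a^{-1}}]+\psi^a[u_{b^{-1}}]$, which is the case $E=\lambda$. The general case follows from Lemma \ref{split}(1), since $\psi^a$ is additive. Thus the next formula defines a group action.

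\begin{definition}\label{action}
Let $Y$ be a closed complex manifold. The \textbf{abelianized Galois symmetry} is the action of $\Zh^\times=\prod_p\ZZ_p^\times$ on $\mathbf S(Y)^\wedge_N$ given at each prime by
\[
a\cdot z=\psi^az+\theta_a(TY).
\]
\end{definition}

It depends only on the space $Y$ and the topological complex vector bundle $TY$.

\section{Main theorem}\label{S3}

Let $K$ be $\CC$ or its subfield $\Qb$. We regard a $K$-variety as a space through its complex points. Let $\omega:\Gal(K/\QQ)\to\Zh^\times$ be the action on roots of unity. For $K=\Qb$ this is the abelianization map, by the Kronecker--Weber theorem. For $\sigma\in\Gal(K/\QQ)$, let $V^\sigma$ be the base change of $V$ along $\Spec\sigma$, and let $\sigma_V:V^\sigma\to V$ be the projection.

The comparison theorem says that the profinite completion and the $p$-completion of a connected $K$-variety agree naturally with those of its \'etale homotopy type (\cite[\S12]{AM}; for the rigid form see \cite[Theorem 8.4, Corollary 8.5]{Fr}). They are therefore functors of the underlying scheme. In particular we have equivalences $\sigma_V:\widehat{V^\sigma}\to\widehat V$, natural for diagrams of varieties.

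Fix a smooth, complete, connected $K$-variety $Y$ of dimension $n\geq2$ with trivial \'etale fundamental group. Every variety in Theorem \ref{intro} is of this kind.

\begin{definition}[\cite{Hu}]
Let $X$ be a smooth complete $K$-variety. Let $f:X\to Y$ be a morphism of schemes that lies over $\Spec\tau$ for some $\tau\in\Gal(K/\QQ)$ and induces an equivalence of profinite completions. Then $\eta(f)\in\mathbf S(Y)^\wedge_N$ is an \textbf{algebraic element}. The \textbf{Galois action} of $\sigma$ replaces $f$ by $f\circ\sigma_X$.
\end{definition}

\begin{theorem}\label{main}
For every such $f$ and every $\sigma\in\Gal(K/\QQ)$,
\[
\eta(f\circ\sigma_X)=\omega(\sigma)\cdot\eta(f).
\]
Hence the Galois action on algebraic elements is well defined, factors through $\omega$, and is the restriction of the action of $\Zh^\times$ on $\mathbf S(Y)^\wedge_N$ in Definition \ref{action}.
\end{theorem}

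The cases $K=\CC$ and $K=\Qb$ give Theorems 3.2 and 3.7 of \cite{Hu}, and the second gives Theorem \ref{intro}. The main step is the following lemma, proved in Section \ref{S4}.

\begin{lemma}\label{key}
For every $\sigma\in\Gal(K/\QQ)$ we have $\eta(\sigma_Y)=\theta_{\omega(\sigma)}(TY)$.
\end{lemma}

We also use an elementary fact.

\begin{lemma}\label{rigid}
Let $g:X\to X'$ be a $K$-morphism of smooth, complete, connected varieties which is a mod $p$ homology equivalence for all $p$. Then $g$ is an isomorphism.
\end{lemma}

\begin{proof}
The map $g$ is an integral homology equivalence. So the dimensions agree and $g$ has degree one, which means that $g$ is birational. It is then an isomorphism outside a subset of codimension at least $2$ in $X'$. The divisor $R$ of its Jacobian maps into this subset, so $g_*[R]=0$ in homology, and hence $[R]=0$. If $R$ were nonempty, an irreducible closed curve meeting $R$ and not contained in it would have positive intersection number with $R$. Thus $g$ is \'etale, proper and of degree one.
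\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $f=\tau_Y\circ g$ with $g:X\to Y^\tau$ a $K$-morphism. By Lemma \ref{rigid}, $g$ is an isomorphism. So \eqref{comp} and Lemma \ref{key} give $\eta(f)=\theta_{\omega(\tau)}(TY)$. The same applies to $f\circ\sigma_X$, which lies over $\Spec(\sigma\tau)$. By \eqref{cocycle},
\[
\eta(f\circ\sigma_X)=\theta_{\omega(\sigma)\omega(\tau)}(TY)
=\theta_{\omega(\sigma)}(TY)+\psi^{\omega(\sigma)}\eta(f)=\omega(\sigma)\cdot\eta(f).\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{key}}\label{S4}

Fix $\sigma$ and $p$, and let $a\in\ZZ_p^\times$ be the $p$-component of $\omega(\sigma)$.

We first make conjugation act fiberwise. Let $W\to B$ be a morphism of varieties which is topologically a fiber bundle, with $B$ a base as in Section \ref{S2}. Assume that the fiber $W_b$ is connected and either is nilpotent or has perfect fundamental group, so that completion preserves its mod $p$ homology. The group $\pi_1B$ acts trivially on these finite homology groups. By the fiber lemma \cite[II.5.1]{BK}, the homotopy fiber of $\widehat W\to\widehat B$ is $\widehat{W_b}$.

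For a pair $W'\subset W$ of such bundles, with $W'$ possibly empty, write $W/W'$ for the fiberwise suspension spectrum of the fiberwise homotopy cofiber. By the last paragraph it can be computed from the diagram $\widehat{W'}\to\widehat W\to\widehat B$. So if the conjugate pair satisfies the same assumptions, conjugation induces an equivalence
\begin{equation}\label{pairs}
W^\sigma/W'^\sigma\longrightarrow W/W'
\end{equation}
covering $\sigma_B$. It is natural for algebraic maps of pairs and of bases, and therefore respects fiber products over $B$.

For an algebraic vector bundle $E$ on $B$, the pair $(E,E-0)$ gives
\[
h(E):S^{E^\sigma}\longrightarrow S^E.
\]
This construction commutes with algebraic pullback. It also satisfies
\begin{equation}\label{sum}
h(E\oplus E')\simeq h(E)\wedge h(E').
\end{equation}
Indeed, the identification $S^{E\oplus E'}\simeq S^E\wedge S^{E'}$ comes from the cover of $(E\oplus E')-0$ by the Zariski open sets $(E-0)\times_BE'$ and $E\times_B(E'-0)$. These sets and their intersection are fiber products, and conjugation respects them and their inclusions.

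Lemma \ref{key} is the combination of the next two lemmas.

\begin{lemma}\label{bundle}
For every algebraic vector bundle $E$ on $B$ we have $-[h(E)]=\theta_a(E)$.
\end{lemma}

\begin{proof}
The bundle $\pi:F\to B$ of Lemma \ref{split}(2) is algebraic, and $\pi^*E$ is a direct sum of algebraic line bundles. Its fiber is simply-connected, so $\pi_1F=\pi_1B$. By that lemma, \eqref{sum} and \eqref{rules}, we may assume that $E$ is a line bundle $L$.

On a fiber of $L-0$, conjugation is the map $\sigma_{\mathbb G_m}$. This map acts on $K$-points by $\sigma^{-1}$. In particular it acts by $\omega(\sigma)^{-1}$ on the roots of unity, which are the fibers over $1$ of the covers $z\mapsto z^m$. So it has degree $a^{-1}$ on $\widehat{\mathbb G_m}=K(\ZZ_p,1)$.

Consider maps of fibrations from $\widehat{L^\sigma-0}\to\widehat{B^\sigma}$ to the path fibration of $P=K(\ZZ_p,2)$. Such a map consists of a map from the base to $P$ and a nullhomotopy of its pullback to the total space. The homotopy classes of these maps therefore form the group
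\[
H^2(L^\sigma,L^\sigma-0;\ZZ_p)\cong\ZZ_p.
\]
This is the Thom isomorphism, and it sends a map to its degree on a fiber.

We have two maps of degree $a^{-1}$. One is conjugation followed by the classifying map of $L$. The other is the classifying map of $L^\sigma$ followed by the action of $m_{a^{-1}}$. They are thus homotopic as maps of fibrations. After fiberwise suspension, this says that $h(L)$ is the pullback of $u_{a^{-1}}$ along the classifying maps. Hence $-[h(L)]=\theta_a(L)$.
\end{proof}

\begin{lemma}\label{tangent}
We have $\eta(\sigma_Y)=-[h(TY)]$.
\end{lemma}

\begin{proof}
View $Y\times Y$ as a bundle over its first factor, and let $\Gamma$ be the diagonal. A tubular neighborhood of $\Gamma$ gives a fiberwise collapse map
\[
c:(Y\times Y)/\emptyset\longrightarrow(Y\times Y)/(Y\times Y-\Gamma)\simeq S^{TY}.
\]
Smashing $c$ with $S^{-TY}$ and collapsing the base gives a pairing $Y^{-TY}\wedge Y_+\to S^0$. Atiyah duality \cite{At} says that this pairing is perfect and that $\rho_Y$ is dual to the constant map $Y_+\to S^0$.

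It suffices to show that $c$ commutes with conjugation, which acts by $\sigma_Y\times\sigma_Y$ on its source and by $h(TY)$ on its target. For then $h(TY)^\vee$ and $\sigma_Y$ identify the pairings of $Y^\sigma$ and $Y$. As $\sigma_Y$ commutes with the constant maps, $h(TY)^\vee$ carries $\rho_{Y^\sigma}$ to $\rho_Y$. So it is $b_{\sigma_Y}$, and the lemma follows.

We express $c$ by algebraic maps, using deformation to the normal cone (\cite[Chapter 5]{Fu}). Let $D$ be the blow-up of $Y\times Y\times\mathbb A^1$ along $\Gamma\times0$, with the strict transform of $Y\times Y\times 0$ removed. Let $Z\subset D$ be the strict transform of $\Gamma\times\mathbb A^1$. Near $Z$ there are holomorphic coordinates $(y,v,t)$ in which the blow-down is $(y,y+tv,t)$ and $Z=\{v=0\}$. Thus $Z$ is a section of the submersion $D\to Y\times\mathbb A^1$, and its normal bundle is the pullback of $TY$. The slices $t=1$ and $t=0$ give algebraic maps of pairs over $Y$:
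\begin{equation}\label{zigzag}
(Y\times Y,\emptyset)\to(Y\times Y,Y\times Y-\Gamma)\xrightarrow{i_1}(D,D-Z)\xleftarrow{i_0}(TY,TY-0).
\end{equation}
Choose a tubular neighborhood $TY\times\CC$ of $Z$, fiberwise over $Y\times\CC$. It restricts to tubular neighborhoods of $\Gamma$ and of the zero section. By excision it identifies $i_1$ and $i_0$ with the inclusions of two slices of $(TY,TY-0)\times\CC$. So both induce equivalences of fiberwise cofibers, and \eqref{zigzag} induces $c$.

It remains to check that \eqref{pairs} applies to these pairs. Translations in a holomorphic chart, cut off away from a point $y$, give a smooth family of diffeomorphisms of $Y$ that move $y$ to the nearby points and are holomorphic near $y$. They lift to the blow-ups, so the pairs are locally trivial over $Y$. The fiber $D_y$ is smooth and contains $Y\times\CC^\times$ as a dense Zariski open set, and the loop in $\CC^\times$ bounds in $Z_y\cong\CC$. So $\pi_1D_y$ is a quotient of $\pi_1Y$, hence perfect. Since $n\geq2$, removing $Z_y$ from $D_y$ or $y$ from $Y$ does not change the fundamental group.

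The conjugate of \eqref{zigzag} is the same diagram for $Y^\sigma$. By the naturality of \eqref{pairs}, $c$ commutes with conjugation.
\end{proof}

This proves Lemma \ref{key}, and with it Theorems \ref{main} and \ref{intro}.

\section{The characteristic class $\theta_a$}\label{S5}

To compare Definition \ref{action} with \cite{Hu}, we express $\theta_a$ in the coordinates of Proposition \ref{GTOP}. Let $\Delta$ be Sullivan's $KO$-orientation at an odd prime, with Thom spectra shifted so that it has degree zero. Let $\cL$ be the $2$-adic Morgan--Sullivan class, which on complex bundles is the Hirzebruch class. Both are multiplicative on complex bundles. For an equivalence $h:S^{-E}\to S^{-E'}$ covering $f$, they are related to the coordinates by
\begin{equation}\label{coords}
\bar h_*\Delta(-E)=\phi[h]\cdot\Delta(-E'),\qquad f_*\cL(E)=(1+8\,l[h])\cdot\cL(E')
\end{equation}
(\cite[Chapter 6]{MIT}, \cite[Theorem 8.7]{MS}; the sign conventions are those of \cite{Hu}).

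For $a\in\ZZ_2^\times$, let $\delta$ act on $H^{4i}(-;\ZZ_2)$ as multiplication by the $2$-adic integer $(a^{2i}-1)/8$. Then $\psi^a=1+8\delta$ and $\delta(xy)=\delta x\cdot y+\psi^ax\cdot\delta y$.

\begin{proposition}\label{formulas}
For a complex vector bundle $E$,
\[
\phi(\theta_a(E))=\frac{\psi^a\Delta(-E)}{\Delta(-E)}\quad(p\text{ odd}),\qquad
l(\theta_a(E))=\frac{\delta\cL(E)}{\cL(E)}\quad(p=2).
\]
The class $k(\theta_a(E))$ is a universal series in the Stiefel--Whitney classes of $E$.
\end{proposition}

\begin{proof}
The last statement holds because the class comes from $H^*(BU(n);\ZZ/2)$. For the formulas we may take the base to be $(\CC P^\infty)^n$. Its cohomology has no torsion, so the second formula is equivalent to $1+8l(\theta_a(E))=\psi^a\cL(E)/\cL(E)$. Both formulas are now multiplicative in $E$, and we may take $E=\lambda$.

Apply \eqref{coords} to $h=u_{a^{-1}}^\vee$. Here $f_*=m_a^*=\psi^a$, which gives the second formula. The completed Thom space of $\lambda$ is $P$, and $u_a$ acts on it as $m_a$. Dividing by the degree $a$ accounts for the shift of $\Delta(\lambda)$ to degree zero, so $\bar u_a^*\Delta(\lambda)=\psi^a\Delta(\lambda)$. Passing to inverse duals gives the first formula.
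\end{proof}

Write $\Delta_Y=\Delta(-TY)$, $\cL_Y=\cL(TY)$ and $e_Y=\delta\cL_Y/\cL_Y$. The action of $a$ is therefore
\begin{equation}\label{explicit}
\phi'=\psi^a\phi\cdot\frac{\psi^a\Delta_Y}{\Delta_Y},\qquad
l'=\psi^al+(1+8\psi^al)\,e_Y,\qquad
k'=k+k(\theta_a(TY)).
\end{equation}
These recover the three formulas of \cite[Definition 2.3]{Hu}. The first is the same. The second implies Hu's equation $(1+8l')\cL_Y=(1+8\psi^al)\,\psi^a\cL_Y$, and also specifies $l'$ when the cohomology has $2$-torsion. In the third, $k(\theta_a(TY))$ is the Kervaire class of $\sigma_Y$ by Lemma \ref{key}, which is the class $k_Y^{\sigma_2}$ of \cite[\S4]{Hu}.

Finally, the map $f$ in Theorem \ref{main} need not be algebraic.

\begin{proposition}
Let $X$ be a smooth complete $K$-variety, and let $f:X^\wedge\to Y^\wedge$ be any equivalence of profinite completions. Then $\eta(f\circ\sigma_X)=\omega(\sigma)\cdot\eta(f)$ for all $\sigma\in\Gal(K/\QQ)$.
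\end{proposition}

\begin{proof}
Let $a$ be the $p$-component of $\omega(\sigma)$, and let $\phi$, or $(l,k)$, be the coordinates of $\eta(f)$. By \eqref{comp} and Lemma \ref{key} for $X$,
\[
\eta(f\circ\sigma_X)=\eta(f)+f_*\theta_a(TX).
\]
We compute the right side by \eqref{coords} and Proposition \ref{formulas}. For odd $p$ it is
\[
\phi\cdot\frac{\psi^a(\phi\Delta_Y)}{\phi\Delta_Y}=\psi^a\phi\cdot\frac{\psi^a\Delta_Y}{\Delta_Y}.
\]
For $p=2$, its $k$-coordinate is $k+k(\theta_a(TY))$, because $f_*$ preserves Stiefel--Whitney classes. Its $l$-coordinate is $l+(1+8l)f_*e_X$. Applying $\delta$ to $f_*\cL_X=(1+8l)\cL_Y$ and dividing by $\cL_Y$ gives
\[
(1+8l)f_*e_X=\psi^al-l+(1+8\psi^al)\,e_Y.
\]
So all three coordinates agree with \eqref{explicit}.
\end{proof}

\end{document}
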